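\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Aut}{\mathrm{Aut}_{\mathrm{CR}}}

\begin{document}

\title[CR automorphism groups via jet estimates]{Lie group structures on CR automorphism groups via jet estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H02, 32V20, 32V25, 32V35, 32V40, 22E99}
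\keywords{CR automorphism group, Lie group, Segre mappings, Hensel's lemma}

\begin{abstract}
We give a short proof of the theorem of Lamel, Mir and Zaitsev on the Lie group structure of the automorphism group of a minimal, essentially finite real-analytic CR manifold. Jet parametrization is replaced by one inequality, which comes from Hensel's lemma in one variable. The proof does not need the assumption that the manifold is finitely nondegenerate outside a compact set.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a sufficiently rigid geometric structure tend to form a Lie group. The model result in complex analysis is H.~Cartan's theorem on bounded domains \cite{HCa}. Its CR counterpart is the following problem, studied in \cite{BRWZ,LMZ}:

\emph{For which real-analytic CR manifolds $M$ do the global real-analytic CR automorphisms form a Lie group?}

We denote the group of these automorphisms by $\Aut(M)$. Manifolds are second countable, and the topologies are those of \cite{BRWZ,LMZ}. For $r\in\N\cup\{\infty\}$, the compact-open $\cC^r$ topology is that of locally uniform convergence of maps and their inverses, with derivatives up to order $r$. It is a metrizable group topology. The finer compact-open $\cC^\omega$ topology is defined in charts, again for maps and inverses, by the inductive limit of the spaces of holomorphic maps on complex neighbourhoods.

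The simplest case of the answer found by Lamel, Mir and Zaitsev \cite{LMZ} is the following.

\begin{Cor}\label{c:hyp}
If $M$ is a compact real-analytic hypersurface in a Stein manifold of dimension at least two, then $\Aut(M)$, with the compact-open $\cC^\omega$ topology, is a Lie group acting real-analytically on $M$.
\end{Cor}

The purpose of this paper is to give a short proof of the general statement.

\begin{Thm}\label{t:main}
Let $M$ be a real-analytic CR manifold with finitely many connected components, minimal and essentially finite at every point. Then:
\begin{enumerate}
\item[(i)] $\Aut(M)$, with the compact-open $\cC^\omega$ topology, is a Lie group acting real-analytically on $M$;
\item[(ii)] there is an integer $k=k(M)$ such that the compact-open $\cC^r$ topologies on $\Aut(M)$, $r\in\{k,k+1,\dots,\infty,\omega\}$, are all the same.
\end{enumerate}
\end{Thm}

The definitions are recalled in Section~\ref{s:local}. The main theorem of \cite{LMZ} has the same conclusions. It assumes that $M$ is minimal, has finitely many components, is essentially finite on a compact set $K$ and is finitely nondegenerate off $K$. Since finite nondegeneracy implies essential finiteness, it is contained in Theorem~\ref{t:main}.

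For Levi-nondegenerate hypersurfaces the result belongs to the theory of E.~Cartan, Tanaka and Chern--Moser (see \cite{CM}). The case $K=\emptyset$ is due to Baouendi, Rothschild, Winkelmann and Zaitsev \cite{BRWZ}, and rests on the jet parametrizations of \cite{Z97,BER99,KZ}. The proof in \cite{LMZ} combines that case with a deformation version of the parametrization theorem of Lamel and Mir \cite{LM}, whose core is a theory of singular analytic systems. Juhlin and Lamel \cite{JL} later extended jet parametrization to minimal holomorphically nondegenerate manifolds. Della Sala, Juhlin and Lamel \cite{DJL} treated deformations in that generality and deduced a criterion for $\Aut(M)$ to be a Lie group. We do not consider this larger class.

By a theorem of Diederich and Forn\ae ss \cite{DF}, a compact real-analytic subset of a Stein manifold contains no germ of a complex curve. Hence compact real-analytic CR submanifolds of Stein manifolds are essentially finite, and the hypersurfaces of Corollary~\ref{c:hyp} are also minimal (see \cite{BERbook}). So Theorem~\ref{t:main} yields Corollary~\ref{c:hyp} and its version in higher codimension, also from \cite{LMZ}:

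\begin{Cor}
Conclusions {\rm(i)} and {\rm(ii)} hold for every compact, everywhere minimal real-analytic CR submanifold of a Stein manifold.
\end{Cor}

\begin{Exa}
For a nonconstant entire function $f$, the hypersurface $\mathrm{Im}\,w=|f(z)|^2$ in $\C^2$ contains no complex curve, so Theorem~\ref{t:main} applies. Finite nondegeneracy fails along a whole real line over each zero of $f'$. If there is such a zero, no compact set $K$ as above exists.
\end{Exa}

Our proof constructs no parametrization. It uses only the inequality
\[
\sup_B|H-\id|\le C\,|j^k_p(H-\id)|
\]
for germs $H$ of automorphisms at a point $p$ whose $k$-jet is close to that of the identity, where $B$ is a fixed complex ball. In Section~\ref{s:global} we show that this inequality implies (i) and (ii). No uniformity in $p$ is required, and all points of $M$ are treated alike. The inequality is stated in Section~\ref{s:local} and proved in Section~\ref{s:proof}. The main point is to restrict the singular equations satisfied by $H$ to complex lines. There the Jacobian is a power of the variable times a unit, and the contraction principle applies. This replaces the singular systems of \cite{LM}, the deformations of \cite{LMZ}, and the complete systems and singular implicit function theorem of \cite{KZ}. It does not give the explicit local jet orders of \cite{LM,LMZ}, which Theorem~\ref{t:main} does not need. Section~\ref{s:end} concludes the proof.

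Beyond textbook facts, we quote two results, on which \cite{LMZ} also depends: the Bochner--Montgomery theorem (Theorem~\ref{t:BM}) and the minimality criterion of Baouendi, Ebenfelt and Rothschild (Theorem~\ref{t:BER}).

Several ideas are borrowed. The reduction to local compactness follows \cite{BRWZ,LMZ}. Step~1 in Section~\ref{s:global} is a dimension argument familiar for Killing fields \cite{No}. Step~2 adapts the von Neumann--Cartan proof of the closed subgroup theorem, with difference quotients as in \cite{HCa}. Reflection identities and their iteration along Segre mappings are standard \cite{BJT,Z97,BER99,LM}, and vanishing orders of Jacobian minors are also used in \cite{JL}. The substitution in Proposition~\ref{p:hensel} is the usual one for Hensel's lemma and Tougeron's implicit function theorem \cite{To}.

\section{A sufficient condition for a Lie group structure}\label{s:global}

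Near each of its points, a real-analytic CR manifold $M$ embeds as a generic submanifold of some $\C^N$, and real-analytic CR maps extend uniquely to holomorphic maps \cite{BERbook}. We fix such an embedding at each point and use the same letter for a map and its extension. By genericity, the $k$-jet of the extension at $p\in M$ depends linearly on the $k$-jet of the map along $M$. We set $|j^k_pu|:=\max_{|\beta|\le k}|\partial^\beta u(p)|$.

\begin{Def}\label{d:est}
We say that $M$ \emph{satisfies a jet estimate at $p$} if there are an integer $k\geq 1$, a ball $B\subset\C^N$ centred at $p$, and $\delta,C>0$ with the following property. Every germ at $p$ of a biholomorphism $H$ sending $M$ into $M$, with $|j^k_p(H-\id)|<\delta$, extends holomorphically to $B$ and satisfies
\[
\sup_B|H-\id|\le C\,|j^k_p(H-\id)|.
\]
\end{Def}

Here $H$ need not fix $p$. The property persists when $k$ is increased or $B$ is shrunk.

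\begin{Thm}\label{t:global}
If a real-analytic CR manifold $M$ has finitely many connected components and satisfies a jet estimate at each point, then conclusions {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{t:main}} hold.
\end{Thm}

We shall use the following classical result \cite{BM45,BM46}; see also \cite[Chapter~V]{MZ}.

\begin{Thm}[Bochner--Montgomery]\label{t:BM}
Suppose that a locally compact group acts continuously and effectively on a connected real-analytic manifold by real-analytic diffeomorphisms. Then it is a Lie group and the action is real-analytic.
\end{Thm}

We say that real-analytic CR maps $h_n$ converge \emph{analytically} if every point has a neighbourhood in $\C^N$ to which the $h_n$ extend for large $n$, and on which they converge uniformly. This is preserved by composition with a fixed automorphism on either side. Analytic convergence of automorphisms and of their inverses implies convergence in the $\cC^\omega$ topology.

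\begin{proof}[Proof of Theorem~{\rm\ref{t:global}}]
Write $G=\Aut(M)$. In Steps 1--3 we assume that $M$ is connected.

\smallskip
{\bf Step 1.} \emph{Choice of finitely many base points.}
For $U\subset M$ open, let $\g(U)$ be the real vector space of infinitesimal automorphisms on $U$. These are the vector fields tangent to $M$ which, in the local embeddings, are restrictions of holomorphic $\C^N$-valued maps. Their local flows are CR. Put $\g=\g(M)$.

Let $U$ be connected, $p\in U$, and let $k$ be the order of a jet estimate at $p$. If $X\in\g(U)$ has zero $k$-jet at $p$, then its flow has the $k$-jet of the identity at $p$. By the estimate the flow is trivial near $p$, so $X=0$. Thus $\dim\g(U)<\infty$.

Exhaust $M$ by connected relatively compact open sets $U_1\subset U_2\subset\cdots$. The restriction maps $\g(U_{l+1})\to\g(U_l)$ are injective, hence bijective for $l$ large. So for one of these sets, call it $U$, every element of $\g(U)$ extends to $M$.

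For each $p\in\overline U$, take a small ball as in Definition~\ref{d:est} and a connected open neighbourhood of $p$ in $M$ with compact closure in that ball. Finitely many of these neighbourhoods $V_1,\dots,V_s$, with points $p_i$ and balls $B_i$, cover $\overline U$. Their union $V$ is connected and relatively compact. By the identity principle,
\begin{equation}\label{e:extend}
\text{every element of $\g(V)$ extends to an element of $\g$.}
\end{equation}

Let $k$ be the largest of the orders at $p_1,\dots,p_s$. For a real-analytic local CR diffeomorphism $h\colon V\to M$ with each $h(p_i)$ near $p_i$, and for $X\in\g$, set
\[
J(h)=\big(j^k_{p_i}(h-\id)\big)_{1\le i\le s},\qquad jX=\big(j^k_{p_i}X\big)_{1\le i\le s}.
\]
Both lie in the same finite-dimensional real vector space, and $j$ is injective. If $J(h)$ is small enough, then each $h|_{V_i}$ extends to $B_i$ and
\begin{equation}\label{e:est}
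\sup_{B_i}|h-\id|\le C|J(h)|,\qquad i=1,\dots,s.
\end{equation}
Indeed, the germ of $h$ at $p_i$ has such an extension. By the identity principle, the extension maps $V_i$ into $M$ and agrees there with $h$.

\smallskip
{\bf Step 2.} \emph{Every $q\in M$ has a neighbourhood $W_q$ in $\C^N$ with the following property: if $h_n\in G$ and $J(h_n)\to0$, then the $h_n$ extend to $W_q$ for large $n$ and tend to $\id$ uniformly there.}

Let $\exp X$ be the time-one map of $X\in\g$. It is defined on any given relatively compact set once $X$ is small. Let $\pi$ be a real-linear projection of the jet space onto $j\g$. By the chain rule, $J(\exp X\circ h)=\Psi(X,J(h))$, where $\Psi$ is smooth near $(0,0)$, $\Psi(0,0)=0$ and $\partial_X\Psi(0,0)=j$. The implicit function theorem, applied to $\pi\circ\Psi$, gives $X_n\to0$ in $\g$ such that for large $n$
\[
g_n:=\exp X_n\circ h_n\quad\text{satisfies}\quad \pi J(g_n)=0.
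\]
By \eqref{e:est}, the sets $h_n(V)$ stay in a compact set, so $g_n$ is defined on $V$ for large $n$. Also $\eps_n:=|J(g_n)|\to0$.

Suppose that $\eps_n\ne0$ for infinitely many $n$. By \eqref{e:est} and Montel's theorem, a subsequence of $(g_n-\id)/\eps_n$ converges on each $B_i$ to a holomorphic map. Its value at $x\in V_i$ is the tangent vector to $M$ given by
\[
\varphi\mapsto\lim\frac{\varphi(g_n(x))-\varphi(x)}{\eps_n},
\]
which does not depend on $i$. So the limits define an element of $\g(V)$, which extends to some $Y\in\g$ by \eqref{e:extend}. Then $jY=\lim J(g_n)/\eps_n$ is a unit vector in $j\g\cap\ker\pi=\{0\}$, which is absurd.

Hence for large $n$ we have $\eps_n=0$, and \eqref{e:est} gives $h_n=\exp(-X_n)$ on $V$. Let $W_q$ be a small ball centred at $q$ such that a basis of $\g$ extends holomorphically past $\overline{W_q}$. Take a connected relatively compact open subset of $M$ containing $V$ and $M\cap W_q$. For large $n$, the map $\exp(-X_n)$ is defined on this set, and so equals $h_n$ there. Since $\exp(-X_n)\to\id$ uniformly on $W_q$, the claim follows.

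\smallskip
{\bf Step 3.} \emph{$G$ is locally compact in the $\cC^k$ topology.}
Consider the neighbourhood of the identity
\[
\cU=\{h\in G:\ |J(h)|<\eta,\ |J(h^{-1})|<\eta\}.
\]
We take $\eta$ so small that, for $h\in\cU$, \eqref{e:est} holds and $h(p_i)$ lies in a fixed compact subset of $V_i$. By metrizability, it suffices to show that any sequence $(f_n)$ in $\cU$ has a subsequence converging in $G$.

By Montel's theorem we may assume that $f_n$ and $f_n^{-1}$ converge locally uniformly on each $B_i$. Then $f_m^{-1}\circ f_n$ converges on a complex neighbourhood of $p_i$ as $m,n\to\infty$. Taking $m=n$ shows that the limit is $\id$. Thus $J(f_m^{-1}\circ f_n)\to0$.

Let $q\in M$. By Step 2 we can fix $m$ so that all the maps $f_m^{-1}\circ f_n$, $n\ge m$, extend to $W_q$ and are as close to $\id$ there as we wish. Since $f_n=f_m\circ(f_m^{-1}\circ f_n)$, Montel's theorem shows that every subsequence of $(f_n)$ has a further subsequence converging analytically on a fixed neighbourhood of $q$. A diagonal subsequence therefore converges analytically to a real-analytic CR map $f\colon M\to M$. The same argument applies to the inverses, and the two limits are inverse to each other. So $f\in G$, and a subsequence of $(f_n)$ tends to $f$ in $G$.

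\smallskip
{\bf Step 4.} \emph{Conclusion.}
Now let $M$ have finitely many components, and let $k$ be the largest of the integers attached to them in Step 1. Suppose that $h_n\to h$ in the $\cC^k$ topology. For large $n$, the maps $h^{-1}\circ h_n$ and $h_n^{-1}\circ h$ preserve each component, and by Step 2 they tend to $\id$ analytically. Hence $h_n\to h$ in the $\cC^\omega$ topology. Since the $\cC^k$ topology is metrizable, this proves (ii).

By Step 3 and Theorem~\ref{t:BM}, the automorphism group of each component is a Lie group acting real-analytically. The product of these groups is an open subgroup of $G$, and (i) follows.
\end{proof}

\section{Estimates for local CR diffeomorphisms}\label{s:local}

Let $M\subset\C^N$ be a generic real-analytic submanifold through $0$, of CR dimension $n$ and codimension $d$, so that $N=n+d$. Let $\rho(Z,\bar Z)=0$ be a real defining equation near $0$. The \emph{complexification} of $M$ and the \emph{Segre variety} of a point $q$ near $0$ are the local complex manifolds
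\[
\cM=\{(Z,\zeta):\rho(Z,\zeta)=0\},\qquad S_q=\{Z:\rho(Z,\bar q)=0\}.
\]
As $\rho$ is real, $q'\in S_q$ if and only if $q\in S_{q'}$. So for each $k$ there is an antiholomorphic map
\[
\pi^k\colon S_0\ni\xi\mapsto j^k_0S_\xi,
\]
where $j_0^kS_\xi$ is the $k$-jet at $0$ of the submanifold $S_\xi$.

One calls $M$ \emph{finitely nondegenerate} at $0$ if some $\pi^k$ is an immersion at $0$, and \emph{essentially finite} at $0$ if some $\pi^k$ is finite near $0$. Following \cite{LM}, the germ $(M,0)$ is in the \emph{class $\cC$} if some $\pi^k$ has generic rank $n$. Each of these conditions implies the next. Finally, $M$ is \emph{minimal} at $0$ if no CR submanifold of $M$ through $0$ has CR dimension $n$ and smaller dimension than $M$. For abstract manifolds these notions are defined through local embeddings.

\begin{Thm}\label{t:local}
If $(M,0)$ is minimal and in the class $\cC$, then $M$ satisfies a jet estimate at $0$.
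\end{Thm}

\section{Proof of Theorem~\ref{t:local}}\label{s:proof}

If $n=0$ or $d=0$, the hypotheses force $M$ to be a point, so we assume $n,d\ge1$. For a power series $f$, we write $\bar f$ for the series with conjugate coefficients.

\subsection{Normal coordinates and Segre mappings}

Choose normal coordinates $Z=(z,w)\in\C^n\times\C^d$ (see \cite{BERbook}), and write $\zeta=(\chi,\tau)$. Then $\cM$ is given by either of the equations
\[
w=Q(z,\zeta),\qquad \tau=\bar Q(\chi,Z),
\]
where $Q$ is holomorphic and $Q(z,0,\tau)=Q(0,\chi,\tau)=\tau$. We use $(Z,\chi)$ as coordinates on $\cM$. The Segre mappings $v^j\colon(\C^{jn},0)\to(\C^N,0)$ are defined by $v^0=0$ and
\[
v^j(t^1,\dots,t^j)=\big(t^j,\,Q(t^j,\bar v^{j-1}(t^1,\dots,t^{j-1}))\big).
\]
Thus $(v^j,\bar v^{j-1})$ takes values in $\cM$. Minimality enters only through the following criterion \cite{BER96,BER99}; see also \cite[Chapter~X]{BERbook}.

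\begin{Thm}[Baouendi--Ebenfelt--Rothschild]\label{t:BER}
If $M$ is minimal at $0$, then $v^m$ has generic rank $N$ for some $m$.
\end{Thm}

We fix such an $m$. The next consequence is also known \cite{BER99}.

\begin{Lem}\label{l:return}
There are arbitrarily small $b\in\R^{2mn}$ such that $v^{2m}$ is a submersion at $b$ and vanishes on the segment $[0,b]$.
\end{Lem}

\begin{proof}
A nonzero holomorphic function cannot vanish at all real points near $0$. So $v^m$ is a submersion at arbitrarily small real points $(a^1,\dots,a^m)$. Put
\[
b=(b^1,\dots,b^{2m}):=(a^1,\dots,a^m,a^{m-1},\dots,a^1,0).
\]
The map $(z,\zeta)\mapsto(z,Q(z,\zeta))$ is a submersion near $0$, and $v^j$ and $\bar v^j$ have equal ranks at real points. By induction, $v^j$ is a submersion at $(b^1,\dots,b^j)$ for $m\le j\le2m$.

Let $P_j=v^j(b^1,\dots,b^j)$. Then $P_{j+1}$ is the unique point of $S_{P_j}$ with $z$-component $b^{j+1}$. Since also $P_{j-1}\in S_{P_j}$, the sequence retraces its steps: $P_{m+i}=P_{m-i}$. Hence $v^{2m}(b)=P_0=0$. The same holds for $\sigma b$, $0\le\sigma\le1$.
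\end{proof}

\subsection{Reflection identities}

Let $I=((\alpha_1,i_1),\dots,(\alpha_N,i_N))$ be a list of $N$ elements of $\N^n\times\{1,\dots,d\}$. For a $\C^d$-valued map $E$ depending on $\chi$, put
\[
\partial^IE=(\partial_\chi^{\alpha_1}E_{i_1},\dots,\partial_\chi^{\alpha_N}E_{i_N}),
\]
and define
\[
\Delta_I(Z,\chi)=\det\partial_Z\partial^I\bar Q(\chi,Z).
\]
In our coordinates $S_0=\{w=0\}$, and the conjugate of $\pi^k$ is the map $z\mapsto(\partial_\chi^\alpha\bar Q(0,z,0))_{1\le|\alpha|\le k}$. As $(M,0)$ is in the class $\cC$, for large $k$ some $n$ components of this map have a Jacobian that is not identically zero. Adding the $d$ components of $\bar Q(0,z,w)=w$, we see that
\begin{equation}\label{e:nondeg}
\Delta_I((z,0),0)\not\equiv0\quad\text{for some }I.
\end{equation}

Let $\cH$ be the set of holomorphic germs $u$ at $0$, with $u(0)$ in a fixed small ball, such that $H=\id+u$ is a local biholomorphism sending $M$ into $M$.

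\begin{Lem}\label{l:refl}
Fix $I$, let $\ell=\max_i|\alpha_i|$, and let $\beta\in\N^N$. There is a $\C^N$-valued map $\Phi^\beta(Z,\chi,y,\lambda)$, holomorphic near the origin, with the following property. For $u\in\cH$ with $|j_0^{\ell+|\beta|}u|$ small, substitute
\[
y=\partial^\beta u(Z),\qquad
\lambda=\Big((\partial^\mu u(Z))_{|\mu|<|\beta|},\ (\partial^\mu\bar u(\zeta))_{|\mu|\le\ell+|\beta|}\Big),
\]
where $\zeta=(\chi,\bar Q(\chi,Z))$. Then, as germs at $0$ in the variables $(Z,\chi)$:
\begin{enumerate}
\item[(i)] $\Phi^\beta(Z,\chi,y,\lambda)=0$;
\item[(ii)] $\det\Phi^\beta_y(Z,\chi,y,\lambda)$ lies in the ideal generated by all the $\Delta_{I'}$, and it equals $\Delta_I$ when $u=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $H=(f,g)\in\C^n\times\C^d$ and put
\[
E(Z,\chi,Z')=\bar Q(\bar f(\zeta),Z')-\bar g(\zeta),\qquad \zeta=(\chi,\bar Q(\chi,Z)).
\]
Complexifying the inclusion $H(M)\subset M$ gives
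\begin{equation}\label{e:basic}
E(Z,\chi,H(Z))=0.
\end{equation}
As $H(Z)$ does not depend on $\chi$, we also have $(\partial^IE)(Z,\chi,H(Z))=0$. By the chain rule,
\[
(\partial^IE)(Z,\chi,Z+y)=\Phi^0\big(Z,\chi,y,(\partial^\mu\bar u(\zeta))_{|\mu|\le\ell}\big)
\]
with $\Phi^0$ holomorphic and independent of $u$. This gives (i) for $\beta=0$.

For $\beta\neq0$, apply $\partial_Z^\beta$ to the identity (i) for $\Phi^0$. The result is the sum of $\Phi^0_y\cdot\partial^\beta u(Z)$ and a universal holomorphic function of $(Z,\chi,\lambda)$, and the arguments of $\Phi^0_y$ are among $(Z,\chi,\lambda)$. This defines $\Phi^\beta$. For every $\beta$, the matrix in (ii) is therefore
\[
A=(\partial^IE)_{Z'}(Z,\chi,H(Z)).
\]

If $u=0$, then $E=\bar Q(\chi,Z')-\bar Q(\chi,Z)$, so $\det A=\Delta_I$. In general, differentiate \eqref{e:basic} in $Z$. Since $E$ depends on its first argument only through $\bar Q(\chi,Z)$, we get
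\[
E_{Z'}(Z,\chi,H(Z))\,H'(Z)=a(Z,\chi)\,\bar Q_Z(\chi,Z)
\]
with a holomorphic $d\times d$ matrix $a$. Now differentiate in $\chi$. By the Leibniz rule, each row of $A\,H'(Z)$ is a linear combination, with holomorphic coefficients, of rows $\partial_Z\partial_\chi^\alpha\bar Q_i$. Hence $\det A\cdot\det H'$ lies in the ideal generated by the $\Delta_{I'}$. As $\det H'$ is a unit, (ii) follows.
\end{proof}

\subsection{Estimates for solutions of singular analytic systems}

\begin{Pro}\label{p:hensel}
Let $F(t,y,\lambda)$ be a $\C^N$-valued holomorphic map near the origin of $\C^{n_1}\times\C^N\times\C^{n_2}$. Assume that $F(t,0,0)\equiv0$ and that $D(t):=\det F_y(t,0,0)$ has finite vanishing order $\nu$ at $0$. Then for every $r>0$ there are $r',\delta,C>0$ with the following property. Let $0\le\eps<\delta$, let $\lambda(t)$ be holomorphic and bounded by $\eps$ on $\{|t|<r\}$, and let $y(t)$ be a holomorphic germ at $0$ with $|j_0^\nu y|\le\eps$. Suppose that
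\begin{enumerate}
\item[(a)] $F(t,y(t),\lambda(t))\equiv0$;
\item[(b)] $\det F_y(t,y(t),\lambda(t))$ vanishes to order at least $\nu$ at $0$.
\end{enumerate}
Then $y$ extends holomorphically to $\{|t|<r'\}$, and $|y|\le C\eps$ there.
\end{Pro}

\begin{proof}
All constants below, including those implicit in $O(\cdot)$, depend only on $F$ and $r$. Inside the unit ball of $\C^{n_1}$, choose a closed ball $\Theta$, with centre $\theta_0$ and radius $\kappa>0$, on which the homogeneous part of $D$ of degree $\nu$ has no zero. Then there are $c>0$ and a small $r_1\in(0,r)$ such that
\[
|s^{-\nu}D(s\theta)|\ge2c\qquad(s\in\C,\ |s|\le r_1,\ \theta\in\Theta).
\]

We first estimate $y$ on the line $t=s\theta$, for $\theta\in\Theta$. Write
\[
y(s\theta)=P(s)+s^\nu x(s),\qquad x(0)=0,
\]
where $P$ is the Taylor polynomial of degree $\nu$. Then $P=O(\eps)$ on the disc $|s|\le r_1$. If $\delta$ is small, then for $s$ in this disc and $\xi$ in a fixed small ball, Taylor's formula gives
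\begin{equation}\label{e:taylor}
F(s\theta,P(s)+s^\nu\xi,\lambda(s\theta))=f(s)+s^\nu A(s)\xi+s^{2\nu}R(s,\xi).
\end{equation}
Here $f$, $R$ and $A(s)=F_y(s\theta,P(s),\lambda(s\theta))$ are holomorphic, and
\[
f=O(\eps),\quad A(s)=F_y(s\theta,0,0)+O(\eps),\quad R(s,0)=0,\quad R_\xi=O(|\xi|).
\]

Since $P(s)\equiv y(s\theta)$ modulo $s^\nu$, assumption (b) shows that $e(s):=s^{-\nu}\det A(s)$ is holomorphic on the disc. The difference $e(s)-s^{-\nu}D(s\theta)$ is $O(\eps)$ on the circle $|s|=r_1$, hence on the disc. So $|e|\ge c$ if $\delta$ is small. By Cramer's rule, $L:=s^\nu A^{-1}$ is holomorphic and $O(1)$ on the disc.

Put $\xi=x(s)$ in \eqref{e:taylor} and multiply by $s^{-2\nu}L$. By (a), for small $s\neq0$,
\[
x(s)=T_s(x(s)),\qquad\text{where}\quad T_s(\xi):=-s^{-2\nu}L(s)f(s)-L(s)R(s,\xi).
\]
This equation shows that $s^{-2\nu}Lf$ has no pole at $0$. By the maximum principle it is $O(\eps)$ on the disc.

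Fix $\eta>0$ so small that $\|LR_\xi\|\le1/2$ for $|\xi|\le\eta$. If $\delta$ is small, then each $T_s$, $|s|\le r_1$, is a $\frac12$-contraction of the ball $\{|\xi|\le\eta\}$ into itself. Its fixed point is the uniform limit of the iterates of $0$, so it is holomorphic in $s$ and is $O(\eps)$. It equals $x(s)$ for small $s$, because $x(0)=0$. Thus $y(s\theta)$ extends to $|s|<r_1$, with a bound $C_1\eps$ independent of $\theta\in\Theta$.

It remains to pass to all directions. Let $y=\sum_j y_j$ be the expansion into homogeneous polynomials. Cauchy's inequalities give $|y_j|\le C_1\eps\,r_1^{-j}$ on $\Theta$. For any $\theta$ with $|\theta|\le1$, apply the maximum principle to
\[
\sigma\mapsto\sigma^{-j}y_j(\theta_0+\sigma(\theta-\theta_0))\quad\text{on }\{|\sigma|\ge\kappa/2\}\cup\{\infty\}.
\]
At $\sigma=1$ this gives Bernstein's inequality $|y_j(\theta)|\le(2/\kappa)^j\sup_\Theta|y_j|$. Hence $|y_j(t)|\le2^{-j}C_1\eps$ for $|t|<r':=\kappa r_1/4$, and we sum over $j$.
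\end{proof}

\begin{Rem}
Assumption (b) cannot be dropped. For small constants $\lambda_1\ne0$ and $\lambda_2=\lambda_1^3$, the solution of $(t-\lambda_1)y=\lambda_2$ has a small $1$-jet at $0$ and a pole at $\lambda_1$. For automorphisms, (b) will come from Lemma~\ref{l:refl}(ii), which holds whether or not $H(0)=0$. This is why no deformation of $M$ is needed.
\end{Rem}

\subsection{Completion of the proof of Theorem~\ref{t:local}}

Call a family $(y_u)_{u\in\cH}$ of holomorphic germs at the origin \emph{controlled} if there are an integer $k$ and $r,\delta,C>0$ such that, whenever $|j_0^ku|<\delta$, the germ $y_u$ extends to the ball of radius $r$ and is bounded there by $C|j^k_0u|$. Finitely many controlled families admit common constants. Conjugating coefficients or adding dummy variables preserves the property. We have to show that $u$ itself is controlled.

\begin{Pro}\label{p:segre}
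For all $j\ge0$ and $\beta\in\N^N$, the family $(\partial^\beta u)\circ v^j$ is controlled.
\end{Pro}

\begin{proof}
We use induction on $j$ and, for fixed $j$, on $|\beta|$. For $j=0$ the germ is the constant $\partial^\beta u(0)$, and the claim is clear.

Let $j\ge1$, $t=(t^1,\dots,t^j)$ and $t^0=0$. In the coordinates $(Z,\chi)$ on $\cM$, the map $(v^j,\bar v^{j-1})$ reads $\gamma(t)=(v^j(t),t^{j-1})$. Choose $I$ so that the vanishing order $\nu$ of $\Delta_I\circ\gamma$ at $0$ is as small as possible. Since $\gamma(0,\dots,0,z)=((z,0),0)$, this order is finite by \eqref{e:nondeg}. Put
\[
F(t,y,\lambda)=\Phi^\beta(\gamma(t),y,\lambda).
\]
Lemma~\ref{l:refl} with $u=0$ shows that $F(t,0,0)\equiv0$ and $\det F_y(t,0,0)=\Delta_I(\gamma(t))$.

Let $y_u(t)$ and $\lambda_u(t)$ be the germs $y$ and $\lambda$ of Lemma~\ref{l:refl} composed with $\gamma$, so that $y_u=(\partial^\beta u)\circ v^j$. They satisfy assumption (a) of Proposition~\ref{p:hensel} by part (i) of the lemma. They satisfy (b) by part (ii) and the minimality of $\nu$. The components of $\lambda_u$ are germs $(\partial^\mu u)\circ v^j$ with $|\mu|<|\beta|$ and conjugates of germs $(\partial^\mu u)\circ v^{j-1}$. So $\lambda_u$ is controlled by the induction hypothesis. By the chain rule, $|j_0^\nu y_u|$ is at most a constant times $|j_0^{\nu+|\beta|}u|$.

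Thus, for suitable $k$ and $C$, Proposition~\ref{p:hensel} applies with $\eps=C|j_0^ku|$ as soon as this number is small. It shows that $y_u$ is controlled.
\end{proof}

Let $v=v^{2m}$. By Proposition~\ref{p:segre}, there are $k,r,\delta,C$ such that, for $u\in\cH$ with $|j^k_0u|<\delta$, the germ $u\circ v$ extends to a holomorphic map $\tilde u$ on $\{|t|<r\}$ bounded by $C|j_0^ku|$. Take $b$ as in Lemma~\ref{l:return} with $|b|<r$. Since $v$ is a submersion at $b$ and $v(b)=0$, there are a ball $B\subset\C^N$ centred at $0$ and a holomorphic map $\phi\colon B\to\{|t|<r\}$ with $\phi(0)=b$ and $v\circ\phi=\id$. Neither depends on $u$.

As $v$ vanishes on $[0,b]$, the composition $u\circ v$ is defined on a connected neighbourhood of this segment, however small the domain of $u$ may be. It agrees with $\tilde u$ near $0$, hence near $b$. Therefore $u=\tilde u\circ\phi$ near $0$. The right-hand side is holomorphic on $B$ and bounded by $C|j^k_0u|$. This proves Theorem~\ref{t:local}. \qed

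\section{Proof of Theorem~\ref{t:main}}\label{s:end}

Every germ $(M,p)$ is minimal and essentially finite, hence minimal and in the class $\cC$. By Theorem~\ref{t:local}, applied in a local generic embedding, $M$ satisfies a jet estimate at every point. Theorem~\ref{t:global} now gives (i) and (ii). \qed

\medskip
The same proof applies if essential finiteness is weakened to the condition that every germ $(M,p)$ be in the class $\cC$.

\end{document}
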